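\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Assump}[Th]{Assumption}

\title{Homogenization and the incompressible limit\\ for an inhomogeneous model of tissue growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a porous medium model of tissue growth whose coefficients oscillate periodically in space and time on a scale $\ep$. In every dimension, we determine its limit as the exponent $m\to\infty$ and $\ep\to0$ at arbitrary relative rates. The two limits do not commute in general. There are two critical scalings, $m\sim\log(1/\ep)$ and $m\sim1/\ep$, and the limit is a Hele-Shaw flow coupled to a nonlinear scalar conservation law. The main tool is an interaction estimate, uniform in $m$, which forces solutions to be locally ordered. For patches in time-independent stationary ergodic media, the limits do commute.
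\end{abstract}

\section{Introduction}
This paper concerns the following model of a tissue growing in a rapidly oscillating environment:
\begin{equation}\label{PME}
\partial_tu=\nabla\cdot\Big(\frac u{a^\ep}\nabla p\Big)+\frac u{a^\ep}\Phi^\ep(p),\qquad p=\frac m{m-1}\Big(\frac u{b^\ep}\Big)^{m-1}\qquad\text{on }\R^d\times(0,\infty).
\end{equation}
Here $u$ is the cell density, $p$ the pressure, $a$ the resistance of the medium and $b$ the packing density, and $f^\ep(x,t)$ stands for $f(x/\ep,t/\ep)$. For $\ep=1$, Sulak and Turanova \cite{ST} showed that the incompressible limit $m\to\infty$ is a problem of Hele-Shaw type. Turanova and Zhang \cite{TZ} homogenized a problem of this type in one dimension, for time-independent coefficients, and asked how homogenization and the incompressible limit interact \cite[Section 1.4]{TZ}.

We answer this question for space-time periodic media (Theorem \ref{thm:main}) and for patches in time-independent random media (Theorem \ref{thm:random}). In the first case the limit along a sequence $m\to\infty$, $\ep\to0$ is determined by two numbers,
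\begin{equation}\label{params}
\theta=\lim\ep^{1/m}\in[0,1]\qquad\text{and}\qquad\kappa=\lim m\ep\in[0,\infty].
\end{equation}
Note that $\kappa>0$ forces $\theta=1$. The limiting density $\rho(x,t)\in[0,1]$ and pressure $p(x,t,\tau)$, where $\tau$ is the fast time, form the unique entropy solution of
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot F_\theta(\rho)=\nabla\cdot\int_0^1A^*(\tau)\nabla p\,d\tau+s,\qquad p(1-\rho)=0,\\
&\kappa^{-1}\partial_\tau p=p\big(\nabla\cdot(A^*(\tau)\nabla p)+G^*(\tau,p)\big).
\end{aligned}\right.
\end{equation}
The matrix $A^*$ and the growth terms $s$ and $G^*$ are defined below. The second line is the complementarity relation.

Although \eqref{PME} contains no drift, \eqref{limit} contains a convection term, which is in general nonlinear. Its origin can be seen by substituting $u=\ep^{1/(m-1)}U(x/\ep,t/\ep)$. Up to the growth term, this gives
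\[
\partial_\tau U=\nabla_y\cdot\Big(\frac ba\nabla_y(U/b)^m\Big).
\]
So the tissue begins to resist compression on the microscopic scale when $u\approx\theta b$. Once that happens, a medium that deforms in time can pump the tissue. Accordingly, $F_\theta(\rho)=\theta F(\rho/\theta)$, where $F$ is determined by a Hele-Shaw problem on the unit cell. The number $\kappa$ compares the period $\ep$ with the relaxation time $1/m$ of the pressure.

\subsection{Notation and assumptions}
Fix $d\geq1$ and $T>0$. We write $Q_T=\R^d\times(0,T)$, $\T=\R/\mathbb Z$ and $z_\pm=\max\{\pm z,0\}$. The fast variables are $(y,\tau)\in\T^{d+1}$. The mean over $(y,\tau)$ is $\langle f\rangle$, and the mean over $\tau$ is $\ol f$. Constants $C$ do not depend on $m$ or $\ep$. We set
\[
A=b/a,\qquad G=\Phi/a,\qquad L=\nabla_y\cdot(A\nabla_y\,\cdot\,),\qquad L^\ep=\nabla\cdot(A^\ep\nabla\,\cdot\,).
\]

\begin{Assump}[Coefficients]\label{A:coef}
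The functions $a,b\in C^\infty(\T^{d+1})$ are positive, and $\int_{\T^d}b(y,\tau)\,dy=1$ for all $\tau$. The function $G\in C^\infty(\T^{d+1}\times[0,\infty))$ satisfies $\partial_pG\leq-\lambda$ and $G(\cdot,p_M)=0$ for some $\lambda,p_M>0$.
\end{Assump}

The condition on $b$ says that the medium deforms without changing its total capacity; the value $1$ is a normalization. The structural conditions on $b/a$ in \cite{ST} are not needed.

Fix sequences $m_n\to\infty$ and $\ep_n\to0$ for which the limits \eqref{params} exist. Every pair of sequences has such a subsequence. We omit the index from $m_n$ and $\ep_n$, and denote the solution of \eqref{PME} by $(u_n,p_n)$. Let
\[
b_*(y)=\min_\tau b(y,\tau),\qquad\rho_*=\int_{\T^d}b_*\,dy\in(0,1],\qquad r=\theta\rho_*.
\]

\begin{Assump}[Initial data]\label{A:data}
We have $u_n^0\geq0$, $p_n^0\leq p_M$, and $u_n^0/b^\ep(\cdot,0)\to\rho^0$ in $L^1(\R^d)$.
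\end{Assump}

\begin{Assump}[Initial profile]\label{A:profile}
We have $\rho^0\in BV(\R^d)$, and either
\begin{enumerate}[(i)]
\item $\rho^0\notin(0,r)$ almost everywhere; or
\item $\int_0^1G(y,\tau,0)\,d\tau$ does not depend on $y$.
\end{enumerate}
\end{Assump}

We call $\rho^0$ a \emph{patch} if it is an indicator function. Condition (i) holds for patches, and for all data when $\theta=0$. The reason for the alternative is that sufficiently dilute tissue does not move, so its growth rate is not averaged in space.

\subsection{Main Results}
Let $\chi=(\chi_1,\dots,\chi_d)$ be the smooth periodic correctors, given by $L(y_i+\chi_i)=0$ and $\int\chi_i\,dy=0$. Set
\[
\mathcal A_{ij}=A(e_i+\nabla\chi_i)\cdot(e_j+\nabla\chi_j),\qquad A^*(\tau)=\int_{\T^d}\mathcal A\,dy,\qquad G^*(\tau,p)=\int_{\T^d}bG\,dy.
\]
The cell problem is
\begin{equation}\label{cell}
\partial_\tau U=LP,\qquad0\leq U\leq b,\qquad P\geq0,\qquad P(b-U)=0\qquad\text{on }\T^d,
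\end{equation}
with $P\in L^2_{loc}(H^1(\T^d))$. Proposition \ref{prop:cell} shows that for each mass $j=\int U\,dy\in[\rho_*,1)$ it has exactly one $1$-periodic solution $(U_j,P_j)$. We extend this family by $U_j=jb_*/\rho_*$ for $j\leq\rho_*$ and $U_j=jb$ for $j\geq1$. We put $U^\theta_k=\theta U_{k/\theta}$ for $\theta>0$ and $U^0_k=kb$, and define
\[
F_\theta(k)=\langle U_k^\theta\,\partial_\tau\chi\rangle,\qquad S_\theta(k)=\langle U_k^\theta\,G(\cdot,0)\rangle,\qquad F=F_1,\qquad\mathbf c=\langle b\,\partial_\tau\chi\rangle.
\]
Since $U_k^\theta$ is nondecreasing in $k$ and has mass $k$, the functions $F_\theta$ and $S_\theta$ are Lipschitz. Moreover,
\[
F_\theta(k)=0\ \text{ for }k\leq r,\qquad F_\theta(k)=\mathbf ck\ \text{ for }k\geq\theta.
\]

\begin{Def}[Entropy solution]\label{def}
A pair $\rho(x,t)$, $p(x,t,\tau)$ is an \emph{entropy solution} of \eqref{limit} if
\[
\rho\in C([0,T];L^1(\R^d)),\quad0\leq\rho\leq1,\quad0\leq p\leq p_M,\quad\nabla p\in L^2(Q_T\times\T),\quad p(1-\rho)=0,
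\]
and if, with $s=S_\theta(\rho)+\ol{G^*(p)-G^*(0)}$, the following hold in the sense of distributions:
\begin{align}
\partial_t\rho+\nabla\cdot F_\theta(\rho)&=\nabla\cdot\ol{A^*\nabla p}+s,\label{E1}\\
\partial_t(k-\rho)_++\nabla\cdot\big(F_\theta(k)-F_\theta(\rho\wedge k)\big)&\leq-s\one_{\{\rho<k\}}\qquad(0<k<1),\label{E2}\\
\kappa^{-1}\partial_\tau\tilde H(p)&\leq H(p)\big(\nabla\cdot(A^*\nabla p)+G^*(p)\big).\label{E3}
\end{align}
Here $H$ is any smooth nondecreasing function with $H(0)=0$, and $\tilde H(p)=\int_0^pH(\xi)\xi^{-1}d\xi$. When $\kappa=0$, \eqref{E3} means that $p$ is independent of $\tau$ and that the $\tau$-average of the righthand side is nonnegative.
\end{Def}

With $\hat H(p)=\int_0^pH$, the weak form of \eqref{E3} is, for $0\leq\varphi\in C_c^\infty(Q_T\times\T)$,
\begin{equation}\label{E3w}
\iint\ol{H'(p)A^*\nabla p\cdot\nabla p\,\varphi}\leq\iint\ol{\kappa^{-1}\tilde H(p)\partial_\tau\varphi+\hat H(p)A^*:D^2\varphi+H(p)G^*(p)\varphi}.
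\end{equation}

\begin{Th}[The joint limit]\label{thm:main}
Suppose Assumptions \ref{A:coef}, \ref{A:data} and \ref{A:profile} hold. Then \eqref{limit} has a unique entropy solution with $\rho(\cdot,0)=\rho^0$, and this solution satisfies the complementarity relation, that is, \eqref{E3} is an equality for $H(p)=p$. As $n\to\infty$,
\[
\int_{[0,1]^d}u_n(x+\ep y,t)\,dy\to\rho(x,t)\qquad\text{in }C([0,T];L^1_{loc}(\R^d)),
\]
and for every continuous $f$ on $\R^d\times[0,T]\times\T\times\R$ with compact support,
\[
\iint_{Q_T}f(x,t,t/\ep,p_n)\to\iint_{Q_T}\int_\T f(x,t,\tau,p(x,t,\tau))\,d\tau.
\]
In particular, $p_n\to p$ in $L^1_{loc}$ whenever $p$ is independent of $\tau$.
\end{Th}

Both parameters affect the limit.

\begin{Cor}[Commutation and its failure]\label{cor}
Suppose the assumptions of Theorem \ref{thm:main} hold.
\begin{enumerate}[(i)]
\item Suppose $A^*$ and $G^*$ do not depend on $\tau$. Then the limit does not depend on $\kappa$. It is independent of $\theta$ for every patch $\rho^0$ if and only if $F\equiv0$.
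\item Let $a=1$, $\Phi=1-p$, and let $b=b(y_1-\tau)$ be nonconstant. Then (i) applies and $F\not\equiv0$. Any two values of $\theta\in[0,1]$ give different limits for some $\rho^0$.
\item Let $a=b=1$ and $\Phi=h(\tau)(1-p)$, with $h>0$ nonconstant. Then any two values of $\kappa\in[0,\infty]$ give different limiting pressures for every nonzero patch.
\end{enumerate}
\end{Cor}

By a diagonal argument, sending $\ep\to0$ first corresponds to $(\theta,\kappa)=(0,0)$, and sending $m\to\infty$ first corresponds to $(1,\infty)$.

\begin{Rem}[The velocity law]\label{rem:velocity}
Consider a smooth front between $\{\rho=1\}$ and $\{\rho=0\}$, with outer normal $\nu$ and normal velocity $V$. On it, \eqref{E1} and \eqref{E2} read
\[
V=(\mathbf c-\ol{A^*\nabla p})\cdot\nu,\qquad kV\geq F_\theta(k)\cdot\nu\quad\text{for }0<k<1.
\]
When $\theta=0$ the second condition is automatic, and the tissue drifts with velocity $\mathbf c$. When $\theta>0$ it imposes a minimal speed on such fronts. We will also see that $\rho\wedge r$ is nondecreasing in time, so a drifting tissue leaves behind a trail of density at least $\theta\rho_*$.
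\end{Rem}

In the time-independent setting of \cite{TZ}, a part of the proof gives commutation, with no regularity of the medium.

\begin{Th}[Time-independent random media]\label{thm:random}
Let $a,b,G$ be independent of $\tau$, and measurable and jointly stationary ergodic in $y\in\R^d$. Suppose $\Lambda^{-1}\leq a,b\leq\Lambda$, $\mathbb Eb=1$, $-\Lambda\leq\partial_pG\leq-\lambda$ and $G(\cdot,p_M)=0$. Let $A^*$ be the homogenized matrix of $A$, and let $G^*=\mathbb E[bG]$. Almost surely, for all sequences $m\to\infty$, $\ep\to0$ and all data satisfying Assumption \ref{A:data} with $\rho^0$ a patch, $(u_n/b^\ep,p_n)$ converges in $L^1_{loc}$ to the unique entropy solution of
\[
\partial_t\rho=\nabla\cdot(A^*\nabla p)+\rho\,G^*(p),\qquad p(1-\rho)=0,\qquad\rho(\cdot,0)=\rho^0.
\]
\end{Th}

We do not treat media that are random in both space and time, or whose total capacity varies in time.

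\subsection{Strategy of proof}
The main difficulty is to identify the microscopic profile of $u_n$. We show that $u_n$ lies locally above or below each member of a family of periodic solutions. For uniformly parabolic equations, such ordering comes from the strong maximum principle. That principle fails here, since the diffusivity tends either to zero or to infinity. We replace it by Proposition \ref{prop:interaction}. For a suitable kernel $\Gamma$ and any two solutions, the quantity
\[
\iint\Gamma(y-y')\,(U_1-U_2)_+(y)\,(U_1-U_2)_-(y')\,dy\,dy'
\]
increases in time, up to a controlled error, at a rate that measures the failure of ordering. This estimate gives both uniqueness for the cell problem and local equilibrium.

We use no bound on $\partial_tp_n$ and no Aronson--B\'enilan estimate. We take a Young measure limit of the pressure, and a comparison principle for \eqref{limit} then shows that this limit is a function.

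\begin{Rem}\label{rem:solutions}
With $v_n=u_n/b^\ep$ and $w_n=v_n^m$, equation \eqref{PME} reads
\begin{equation}\label{PMEw}
\partial_tu_n=L^\ep w_n+u_nG^\ep(p_n).
\end{equation}
We use the standard theory for fixed $m$ and $\ep$. As in \cite{ST} and \cite[Section 9.3]{V}, the bounded weak solution lies in $C([0,T];L^1)$ and is a limit of positive classical solutions. It inherits from them the energy inequalities, the comparison principle, and Kato's inequality: for solutions $u_1,u_2$ with source terms $f_1,f_2$,
\begin{equation}\label{Kato}
\partial_t(u_1-u_2)_+\leq L^\ep(w_1-w_2)_++(f_1-f_2)_+.
\end{equation}
If both solve \eqref{PMEw}, the last term may be replaced by $C(u_1-u_2)_+$. A local $L^{m+1}$ bound on a solution gives interior $L^\infty$ and H\"older bounds \cite{DGV}, with constants depending on $m$ and $\ep$. In particular, solutions are smooth where they are positive.
\end{Rem}

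\subsection{Literature review}
The Hele-Shaw limit for tissue growth goes back to Perthame, Quir\'os and V\'azquez \cite{PQV}. Drifts and variable coefficients at a fixed scale are treated in \cite{Chu,DS,ST}. Homogenization of Hele-Shaw problems with an oscillating free boundary velocity was established by Kim \cite{Kim}, by Kim and Mellet \cite{KM}, and, in space-time periodic media, by Po\v z\'ar \cite{Pozar}. In those works the pressure is harmonic and the front advances. Oscillation of the interior operator was added in \cite{TZ} for $d=1$. In \eqref{PME} the interior operator and the density constraint both oscillate, and microscopic fronts may recede. For homogenization at fixed $m$ see \cite{AO,FS}, and for linear equations with a capacity oscillating in time see \cite{AAB}. We know of no earlier result on the joint limit.

Several of our tools come from conservation laws. Cell solutions were used in place of Kruzhkov's constants by Dalibard \cite{Dal}, for equations with nondegenerate vanishing viscosity. Entropy inequalities were derived from local ordering by Rezakhanlou \cite{Rez}, for particle systems. Quadratic interaction functionals originate with Glimm \cite{Glimm}. Our comparison principle adapts the doubling arguments of Kruzhkov \cite{Kru} and Carrillo \cite{Car}, and we parametrize Young measures as in \cite{EGH}.

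\subsection{Outline}
Section \ref{s:basic} contains the uniform bounds and the interaction estimate. Section \ref{s:cell} solves the cell problem. We pass to the limit in Section \ref{s:limit} and study \eqref{limit} in Section \ref{s:unique}. The main results are proved in Section \ref{s:main}.

\section{Basic estimates}\label{s:basic}
The assumptions of Theorem \ref{thm:main} are in force from now on. Since $\int\partial_\tau b\,dy=0$, there is a smooth periodic $\psi\geq0$ with $L\psi=\partial_\tau b$. Thus
\begin{equation}\label{psi}
\partial_tb^\ep=L^\ep(\ep\psi^\ep)=\nabla\cdot(A\nabla\psi)^\ep.
\end{equation}
For a test function $\varphi(x,t,\tau)$ we write $\varphi_\ep(x,t)=\varphi(x+\ep\chi^\ep,t,t/\ep)$. The equation for $\chi$ gives
\begin{equation}\label{test}
L^\ep\varphi_\ep=\mathcal A^\ep:(D^2\varphi)_\ep,\qquad\partial_t\varphi_\ep=(\partial_t\varphi)_\ep+(\partial_\tau\chi)^\ep\cdot(\nabla\varphi)_\ep+\ep^{-1}(\partial_\tau\varphi)_\ep.
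\end{equation}

\begin{Lemma}[Uniform bounds]\label{lem:basic}
As $n\to\infty$:
\begin{enumerate}[(i)]
\item $\limsup\|w_n\|_{L^\infty(Q_T)}\leq p_M$. Consequently $p_n-w_n$, $w_n(1-v_n)$, $(v_n-1)_+$ and $(u_nG^\ep(p_n))_-$ tend to zero uniformly.
\item $\sup_t\|u_n(t)\|_{L^1}+\|\nabla w_n\|_{L^2(Q_T)}\leq C$.
\item $\sup_t\|u_n(\cdot+h,t)-u_n(\cdot,t)\|_{L^1}\leq C|h|+o(1)$, uniformly in $h\in\ep\mathbb Z^d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $M>p_M$, and let $W=M+\ep M^{1/m}\psi^\ep$ and $V=W^{1/m}$. Then $|V-M^{1/m}|\leq C\ep/m$ and $|\partial_tV|\leq C/m$, so \eqref{psi} gives
\[
\partial_t(b^\ep V)-L^\ep W=b^\ep\partial_tV+(V-M^{1/m})\partial_tb^\ep=O(1/m).
\]
The pressure of $b^\ep V$ tends to $M$, so its growth term is negative and bounded away from zero. For large $n$, therefore, $b^\ep V$ is a supersolution lying above $u_n^0$. This proves (i).

The $L^1$ bound follows by integrating \eqref{PMEw}. Multiplying \eqref{PMEw} by $w_n$ and using \eqref{psi} yields
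\begin{equation}\label{energy}
\frac d{dt}\int\frac{b^\ep v_n^{m+1}}{m+1}+\int A^\ep|\nabla w_n|^2\leq\int v_n(A\nabla\psi)^\ep\cdot\nabla w_n+\int u_nG^\ep(p_n)w_n,
\end{equation}
and Young's inequality gives (ii). Translates of $u_n$ by $\ep\mathbb Z^d$ solve the same equation. So (iii) follows from Kato's inequality, Gronwall's inequality and $\rho^0\in BV$.
\end{proof}

We now introduce the kernel. Let $\Lambda_0=1+\|\nabla_y\log A\|_\infty$ and define, on $\R^d$,
\[
g(y)=|y|^{1-d}e^{-\Lambda_0|y|},\qquad\Gamma(y)=\int_{|y|}^\infty\xi^{1-d}e^{-\Lambda_0\xi}\,d\xi.
\]
Then $|\nabla\Gamma|=g$ and $\Delta\Gamma=\Lambda_0g-\sigma_d\delta_0$, where $\sigma_d$ is the area of the unit sphere. Since $L=A(\Delta+\nabla\log A\cdot\nabla)$, every bounded $Z\geq0$ satisfies, for all $\tau$,
\begin{equation}\label{kernel}
L(\Gamma*Z)\geq A\,(g*Z-\sigma_dZ).
\end{equation}
Functions on $\T^d$ are regarded here as periodic functions on $\R^d$.

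\begin{Prop}[Interaction estimate]\label{prop:interaction}
Let $D$ be $\R^d$ or $\T^d$, and let $\sigma,N>0$. Let $U_1,U_2\geq0$ be bounded solutions, as in Remark \ref{rem:solutions}, of
\[
\partial_\tau U_i=LP_i+f_i,\qquad P_i=\sigma(U_i/b)^m\qquad\text{on }D\times(0,N),
\]
with $U_1\in C([0,N];L^1(D))$ and $f=f_1-f_2\in L^1$. Set $Z_\pm=(U_1-U_2)_\pm$ and $Q_\pm=(P_1-P_2)_\pm$, and suppose $\Gamma*Z_\pm\leq M$. Then
\[
\int_0^N\!\!\int_D\big(Q_+\,g*Z_-+Q_-\,g*Z_+\big)\leq CM\big(\|Z_+(0)\|_{L^1}+\|f\|_{L^1}\big),
\]
where $C$ depends only on $\min A$.
\end{Prop}

\begin{proof}
Let $E=\|Z_+(0)\|_{L^1}+\|f\|_{L^1}$. By Kato's inequality, $\partial_\tau Z_+-LQ_+=f_+-\mu$ for a measure $\mu\geq0$. Both $Z_+$ and $Q_+$ are integrable, so integration shows that $\sup_\tau\|Z_+\|_{L^1}$ and the mass of $\mu$ are at most $E$. Subtracting the equation for $U_1-U_2$ gives $\partial_\tau Z_--LQ_-=f_--\mu$.

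Let $\eta_\delta$ be an even mollifier in $y$, and set $Z_\pm^\delta=\eta_\delta*Z_\pm$ and
\[
\mathcal I(\tau)=\int_DZ_+\,\Gamma*Z_-^\delta=\int_DZ_-\,\Gamma*Z_+^\delta\in[0,ME].
\]
We differentiate $\mathcal I$ using the two equations above, which is justified by mollifying them in time. This gives
\[
\mathcal I(N)-\mathcal I(0)\geq\int_0^N\!\!\int_D\big(Q_+L(\Gamma*Z_-^\delta)+Q_-L(\Gamma*Z_+^\delta)\big)-4ME.
\]
Now apply \eqref{kernel} and let $\delta\to0$. The terms containing $\sigma_d$ disappear, because $Q_+Z_-=Q_-Z_+=0$.
\end{proof}

\section{The cell problem}\label{s:cell}
We begin with the cell problem for finite $m$,
\begin{equation}\label{cellm}
\partial_\tau U=LP,\qquad P=V^m,\qquad V=U/b\qquad\text{on }\T^d.
\end{equation}
The mass $j=\int U\,dy$ is conserved. If $\ell>j$, then $\int_{\{V\leq\ell\}}b\,dy\geq1-j/\ell$. Poincar\'e's inequality and the convexity of $V\mapsto V^m$ give
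\begin{equation}\label{poincare}
\|(P-\ell^m)_+\|_{L^2(\T^d)}\leq C\|\nabla P\|_{L^2(\T^d)},\qquad(V-\ell)_+\leq\frac{(P-\ell^m)_+}{m\ell^{m-1}},
\end{equation}
where $C$ depends on a positive lower bound for $1-j/\ell$.

\begin{Lemma}[Periodic solutions for finite $m$]\label{lem:cellm}
There is $m_0$ such that, for $m\geq m_0$ and $j>0$, \eqref{cellm} has a unique continuous $1$-periodic solution $(U_{m,j},P_{m,j})$ of mass $j$. It is nondecreasing in $j$. This solution, and every solution of mass $j$ with $U(\cdot,0)\leq b(\cdot,0)$, satisfies
\begin{equation}\label{cellbound}
\sup_{\tau\geq0}\|U(\tau)\|_{L^{m+1}}^2+\sup_{N\in\mathbb N}\frac1N\int_0^N\|\nabla P\|_{L^2}^2\,d\tau\leq C(1+j)^2.
\end{equation}
For any two of these solutions, of masses $j_1$ and $j_2$, we have, in the notation of Proposition \ref{prop:interaction},
\begin{equation}\label{torus}
\|Z_\mp(N)\|_{L^1}\int_0^N\|Q_\pm\|_{L^1}\,d\tau\leq C(1+j_1+j_2)^2.
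\end{equation}
\end{Lemma}

\begin{proof}
Let $\ell=1+2j$ and $E(\tau)=\int bV^{m+1}$. By \eqref{poincare}, $\|V\|_{L^2}\leq\ell+C\|\nabla P\|_{L^2}/m$ and $V^{m+1}\leq2\ell^{m+1}+2(P-\ell^m)_+^2$. Together with the computation \eqref{energy}, this gives, for $m\geq m_0$,
\[
\frac{E'}{m+1}+\frac1C\|\nabla P\|_{L^2}^2\leq C\ell^2,\qquad E\leq C\big(\ell^{m+1}+\|\nabla P\|_{L^2}^2\big).
\]
Hence there is $R\geq1$, independent of $m$ and $j$, such that the bound $E\leq R\ell^{m+1}$ is preserved in time. The nonnegative data of mass $j$ obeying this bound form a closed convex subset of $L^1(\T^d)$. The time-one map is nonexpansive in $L^1$ and maps this set into itself. Its image is precompact by the interior H\"older estimate. Schauder's theorem gives a continuous periodic solution. The two inequalities above also give \eqref{cellbound}, since either $E(N)=E(0)$ or $E(0)\leq1$.

We may take $m_0\geq d$, so that $\|\Gamma*U\|_\infty\leq C\|U\|_{L^{m+1}}$. On the torus, $g*Z\geq\|Z\|_{L^1}/C$ for $Z\geq0$, and $\|Z_\pm(\tau)\|_{L^1}$ is nonincreasing. So Proposition \ref{prop:interaction} gives \eqref{torus}. It gives the same inequality, with some constant independent of $N$, for any two continuous periodic solutions. Letting $N\to\infty$ shows that either $Z_-\equiv0$ or $Q_+\equiv0$, that is, the two solutions are ordered. Uniqueness and monotonicity follow.
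\end{proof}

\begin{Prop}[Periodic Hele-Shaw flows]\label{prop:cell}
Let $0<j<1$.
\begin{enumerate}[(i)]
\item If $j_n\to j$, then $(U_{m,j_n},P_{m,j_n})$ is bounded in $L^2(\T^{d+1})$, and its weak limit points are $1$-periodic solutions of \eqref{cell} of mass $j$.
\item If $j\leq\rho_*$, every $1$-periodic solution of \eqref{cell} of mass $j$ has $P=0$.
\item If $j\geq\rho_*$, there is exactly one such solution $(U_j,P_j)$. It is nondecreasing in $j$, $U_{\rho_*}=b_*$, and $P_j\neq P_{j'}$ for $j\neq j'$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step 1: compactness.} Consider solutions $(U_n,P_n)$ of \eqref{cellm} with masses $j_n\to j$ that satisfy \eqref{cellbound}. By \eqref{poincare} with $\ell=1$, $P_n$ is bounded in $L^2(0,N;H^1)$ and $(U_n-b)_+\to0$. Along a subsequence, $P_n\wto P$ in $L^2(0,N;H^1)$ and $U_n\to U$ in $C([0,N];H^{-1})$. Since $P_n(b-U_n)\leq b/m$, we get $\iint P(b-U)\leq0$. So $(U,P)$ solves \eqref{cell}, and (i) follows.

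\emph{Step 2: uniqueness for the initial value problem.} Let $(U,P)$ and $(U',P')$ solve \eqref{cell} with the same initial data, of mass $j$. Solve $-L\phi=U-U'$ at each time. Then
\[
\frac d{d\tau}\int A|\nabla\phi|^2=-2\int(U-U')(P-P')-\int\partial_\tau A\,|\nabla\phi|^2\leq C\int A|\nabla\phi|^2,
\]
so $U=U'$. Then $P-P'$ is constant in $y$ and vanishes on $\{U<b\}$, so $P=P'$. By Step 1, every solution of \eqref{cell} of mass $j$ is therefore the weak limit of the solutions of \eqref{cellm} with the same data. By weak lower semicontinuity, \eqref{torus} holds for any two such solutions.

\emph{Step 3: the mass determines the pressure.} Take two periodic solutions of mass $j$. If their initial data agree, so do their pressures. Otherwise $Z_+(N)=Z_+(0)$ and $Z_-(N)=Z_-(0)$ are both nonzero, and letting $N\to\infty$ in \eqref{torus} gives $Q_+=Q_-=0$.

For $j\leq\rho_*$ the pair $(jb_*/\rho_*,0)$ is a solution, which proves (ii). If $P=0$, then $U$ is independent of $\tau$, so $U\leq b_*$. Hence $U=b_*$ when $j=\rho_*$, and $P\not\equiv0$ when $j>\rho_*$.

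\emph{Step 4: a nonzero pressure determines the density.} Let $(U,P)$ be periodic with $P\not\equiv0$. Put $q(y)=\int_0^1AP\,d\tau$ and $Z=\one_{\{q=0\}}$. Test the equation with $\Gamma*Z$ over one period. By \eqref{kernel},
\[
0=\iint P\,L(\Gamma*Z)\geq\int q\,(g*Z-\sigma_dZ)=\int q\,g*Z.
\]
Thus $Z=0$, that is, $q>0$ almost everywhere. If $(U',P)$ is another solution, of any mass, then $U-U'$ is independent of $\tau$ and vanishes wherever $P>0$. So $U=U'$. This proves the uniqueness in (iii) and that $P_j\neq P_{j'}$. Existence and monotonicity follow from (i) and Lemma \ref{lem:cellm}.
\end{proof}

We return to the original scale. Let $\theta_n=\ep^{1/(m-1)}$, so that $\theta_n\to\theta$. For $0<k\leq1$ set
\[
K_{n,k}=\theta_nU_{m,k/\theta_n},\qquad\Pi_{n,k}=\theta_nP_{m,k/\theta_n}=\ep^{-1}(K_{n,k}/b)^m.
\]
Then $K_{n,k}^\ep$ solves \eqref{PMEw} without the growth term. The function $K_{n,k}$ has mass $k$, it is nondecreasing in $k$, and by \eqref{cellbound},
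\begin{equation}\label{Kbound}
\sup_\tau\|K_{n,k}\|_{L^{m+1}(\T^d)}+\|\nabla\Pi_{n,k}\|_{L^2(\T^{d+1})}\leq C.
\end{equation}

\begin{Lemma}\label{lem:K}
Let $0<k\leq1$.
\begin{enumerate}[(i)]
\item If $k\geq r$, then $K_{n,k}\wto U_k^\theta$ in $L^2$. If $k\geq\theta$, then $K_{n,k}\to kb$ in $L^1$.
\item If $k<1$, then $\ep\Pi_{n,k}\to0$ in $L^1$. If $k<r$, then $\Pi_{n,k}\to0$ in $L^1$.
\item Suppose $r<k<k'<\theta$ or $\theta<k<k'<1$, and let $\pi_n(\tau)=\int(\Pi_{n,k'}-\Pi_{n,k})\,dy$. Then $\liminf\int_0^1\min\{\pi_n,1\}\,d\tau>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $r\leq k<\theta$, (i) follows from Proposition \ref{prop:cell}. Let $\ell>k\geq\theta$. For large $n$ we have $\ell/\theta_n\geq1$, and \eqref{poincare} at this level gives $\|(K_{n,k}/b-\ell)_+\|_{L^2}\leq C_\ell/m$. Since $K_{n,k}$ has mass $k$, it converges to $kb$ in $L^1$.

If $k<\ell<1$, then \eqref{poincare} at the level $\ell/\theta_n$ gives $\|\ep\Pi_{n,k}\|_{L^2}\leq\ell^m+C_\ell\ep$. The second claim in (ii) follows from Proposition \ref{prop:cell}(i),(ii), since $\Pi_{n,k}\geq0$.

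In the first case of (iii), $\pi_n\geq0$ is bounded in $L^2$ and its mean tends to $\theta\langle P_{k'/\theta}-P_{k/\theta}\rangle>0$, which suffices. In the second case, by convexity and (i),
\[
\Pi_{n,k'}-\Pi_{n,k}\geq m\Big(\frac{K_{n,k}}{\theta_nb}\Big)^{m-1}\frac{K_{n,k'}-K_{n,k}}b\to\infty\quad\text{in measure.}\qedhere
\]
\end{proof}

\section{Passing to the limit}\label{s:limit}
In this section we pass to subsequences without relabeling. By \eqref{PMEw} and Lemma \ref{lem:basic}(i),(ii), $u_n\to\rho$ in $C([0,T];H^{-1}_{loc})$ and weakly-$*$ in $L^\infty$. Here $0\leq\rho\leq1$, $\rho\in L^\infty(0,T;L^1)$ and $\rho(\cdot,0)=\rho^0$. Let $s_0$ be the weak-$*$ limit of $u_nG^\ep(0)$.

\subsection{The pressure}
Let $X=\{q\in L^2_{loc}(\R^d):0\leq q\leq p_M+1\}$. Consider the law of $(t,t/\ep,w_n(\cdot,t))\in[0,T]\times\T\times X$ when $t$ is uniformly distributed. These laws are tight by Lemma \ref{lem:basic}(ii), so we may assume that they converge. Under the limit, $(t,\tau)$ is uniformly distributed. We can therefore represent the limit as the law of $(t,\tau,p(\cdot,t,\tau,\alpha))$, where $\alpha\in(0,1)$ is an additional uniform variable. We have $0\leq p\leq p_M$ and $\nabla p\in L^2$. From now on the overline also averages over $\alpha$.

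By Skorokhod's theorem, the convergence in law can be realized as almost sure convergence. For continuous $f(x,t,y,\tau,w)$, periodic in $(y,\tau)$ and compactly supported in $x$, it follows that
\begin{equation}\label{young}
\iint f(x,t,x/\ep,t/\ep,w_n)\to\iint\ol{\int_{\T^d}f(x,t,y,\tau,p)\,dy}.
\end{equation}
We will also use the classical lower bound of elliptic homogenization \cite[Chapter 5]{JKO}: for fixed $\tau$ and continuous $\varphi\geq0$ with compact support, if $q_n\to q$ in $L^2_{loc}$ and $q_n,q\in H^1_{loc}$, then
\begin{equation}\label{gamma}
\liminf\int A(x/\ep,\tau)|\nabla q_n|^2\varphi\geq\int A^*(\tau)\nabla q\cdot\nabla q\,\varphi.
\end{equation}

\begin{Prop}[The limiting pressure]\label{prop:pressure}
We have $p(1-\rho)=0$, and \eqref{E3} holds after averaging in $\alpha$. Moreover $u_nG^\ep(p_n)\wto s:=s_0+\ol{G^*(p)-G^*(0)}$, and
\begin{equation}\label{sub}
0\leq s\leq C\rho,\qquad\nabla\cdot\ol{A^*\nabla p}\geq-s\one_{\{\rho=1\}}.
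\end{equation}
\end{Prop}

\begin{proof}
We have $w_n\wto\ol p$ in $L^2(0,T;H^1_{loc})$ and $b^\ep-u_n\to1-\rho$ in $C([0,T];H^{-1}_{loc})$. Their product tends to zero uniformly, so $p(1-\rho)=0$.

Suppose first that $H=0$ on $(-\infty,\gamma]$ for some $\gamma>0$. Define
\[
z=w_n-\ep\psi^\ep,\qquad B=\int_0^{v_n}H(\xi^m-\ep\psi^\ep)\,d\xi=\frac1m\int_0^{w_n}H(\xi-\ep\psi^\ep)\,\xi^{1/m-1}\,d\xi.
\]
Then $mB-\tilde H(w_n)\to0$ uniformly, and $\partial_tB=H(z)\partial_tv_n+O(1/m)$. Both $B$ and $H(z)$ vanish where $w_n\leq\gamma$. Multiplying \eqref{PMEw} by $H(z)$ and using \eqref{psi}, we find
\begin{equation}\label{renorm}
\partial_t(b^\ep B)+R\,\partial_tb^\ep=H(z)\big(L^\ep z+u_nG^\ep(p_n)\big)+O(1/m),\qquad R=(v_n-1)H(z)-B.
\end{equation}
On $\{w_n\geq\gamma\}$ we have $|v_n-1|\leq C/m$ and $|\nabla v_n|\leq C|\nabla w_n|/m$. Hence $|R|+|\nabla R|\leq C(1+|\nabla w_n|)/m$.

We test \eqref{renorm} with $\varphi_\ep\geq0$, taking $\varphi$ independent of $\tau$ if $\kappa=0$. By \eqref{psi} and an integration by parts, the term containing $R$ is $O(1/m)$. Using \eqref{test}, we obtain
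\begin{align*}
\iint H'(z)A^\ep|\nabla z|^2\varphi_\ep&=\frac1{m\ep}\iint b^\ep mB\,(\partial_\tau\varphi)_\ep+\iint\hat H(z)\,\mathcal A^\ep:(D^2\varphi)_\ep\\
&\quad+\iint H(z)u_nG^\ep(p_n)\varphi_\ep+O(1/m).
\end{align*}
By \eqref{young}, the righthand side converges to that of \eqref{E3w}. On the left, we apply \eqref{gamma} to $\int_0^z\sqrt{H'}$ in the Skorokhod representation, and then use Fatou's lemma. This proves \eqref{E3w}. A general $H$ is reached by multiplying $H'$ by cutoffs increasing to $\one_{(0,\infty)}$.

When $\kappa=0$, we must also show that $p$ can be chosen independent of $\tau$. Let $\varphi\in C_c^\infty(\R^d)$. By \eqref{renorm}, the function $t\mapsto\int b^\ep mB\varphi\,dx$ has total variation at most $Cm$. It differs from $\int\tilde H(w_n)\varphi\,dx$ by $o(1)$ in $L^1(0,T)$, since $b^\ep\to1$ in $H^{-1}_{loc}$ uniformly in time. Now $m\ep\to0$, and $\tilde H$ can be taken uniformly close to the identity on $[0,p_M+1]$. So for each $h>0$,
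\[
\int_0^{T-\ep h}\Big|\int\big(w_n(x,t+\ep h)-w_n(x,t)\big)\varphi\,dx\Big|\,dt\to0.
\]
The maps $q\mapsto\int q\varphi$ generate the Borel sets of $X$. The limiting law is thus invariant under $\tau\mapsto\tau+h$, which is what we needed.

Finally, $(u_n-b^\ep)(G^\ep(p_n)-G^\ep(0))\to0$ uniformly, so \eqref{young} identifies $s$. On $\{\rho<1\}$ we have $s=s_0\in[0,C\rho]$. On $\{\rho=1\}$ we have $u_n-b^\ep\to0$ in $L^1_{loc}$, because $(v_n-1)_+\to0$; hence $s=\ol{G^*(p)}\geq0$ there. The last inequality in \eqref{sub} follows from \eqref{E3w} with $\varphi$ independent of $\tau$ and $H\uparrow\one_{(0,\infty)}$.
\end{proof}

\subsection{The density}
Let $[f](x,t)=\int_{[0,1]^d}f(x+\ep y,t)\,dy$ denote the average over a cell. Note that $[K_{n,k}^\ep]=k$.

\begin{Prop}[Local ordering]\label{prop:order}
We have $[u_n]\to\rho$ in $C([0,T];L^1_{loc})$, and $\rho\in L^\infty(0,T;BV)$. For every positive $k\in[r,1]$,
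\begin{equation}\label{order}
(u_n-K_{n,k}^\ep)_\pm\wto(\rho-k)_\pm\qquad\text{in }L^2_{loc}.
\end{equation}
\end{Prop}

\begin{proof}
Write $Z_\pm^k=(u_n-K_{n,k}^\ep)_\pm$ and $Q_\pm^k=(w_n/\ep-\Pi_{n,k}^\ep)_\pm$, and let $Z$ be $u_n$ or $Z_+^k$. Lemma \ref{lem:basic}(iii) holds for $Z$, by the periodicity of $K_{n,k}$. In addition,
\[
\ep\|\partial_{x_i}[Z]\|_{L^1}\leq\|Z(\cdot+\ep e_i)-Z\|_{L^1}=o(1).
\]
Therefore $\sup_t\|[Z](\cdot+h)-[Z]\|_{L^1}\leq C|h|+o(1)$ for all $h\in\R^d$. This proves the first two claims.

By \eqref{Kato}, Lemma \ref{lem:basic}(ii) and \eqref{Kbound}, the functions $t\mapsto\int Z_+^k\varphi\,dx$ are bounded in $BV(0,T)$ for each $0\leq\varphi\in C_c^\infty(\R^d)$. Together with the translation estimate, this makes $[Z_+^k]$ precompact in $L^1_{loc}$. Both $[Z_+^k]$ and $[Z_-^k]=[Z_+^k]-[u_n]+k$ are $1$-Lipschitz in $k$. We may thus assume that $[Z_\pm^k]\to\zeta_\pm^k$ in $L^1_{loc}$ for every $k\in(0,1]$. The limits are $1$-Lipschitz in $k$, and $\zeta_+^k-\zeta_-^k=\rho-k$. It remains to show that $\min\{\zeta_+^k,\zeta_-^k\}=0$ for $k\geq r$.

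We apply Proposition \ref{prop:interaction} on $\R^d\times(0,T/\ep)$ with $U_1(y,\tau)=u_n(\ep y,\ep\tau)$, $U_2=K_{n,k}$ and $\sigma=1/\ep$. Here $M\leq C$ by \eqref{Kbound} and Lemma \ref{lem:basic}, and $\|Z_+(0)\|_{L^1}+\|f\|_{L^1}\leq C\ep^{-d}$. Since $g$ is bounded below on $[-1,1]^d$, changing variables gives
\begin{equation}\label{key}
\iint_{Q_T}\big([Q_+^k][Z_-^k]+[Q_-^k][Z_+^k]\big)\leq C\ep.
\end{equation}
Let $k<k'$ be as in Lemma \ref{lem:K}(iii). Since $\Pi_{n,k'}^\ep-\Pi_{n,k}^\ep\leq Q_-^{k'}+Q_+^k$, using \eqref{key} at both levels yields
\[
\iint_{Q_T}\min\{\pi_n(t/\ep),1\}\,\min\{[Z_+^{k'}],[Z_-^k]\}\leq C\ep.
\]
Along a subsequence, the first factor converges weakly-$*$ to a positive constant. The second converges strongly. Hence $\min\{\zeta_+^{k'},\zeta_-^k\}=0$. If $r<1$, continuity in $k$ and $k'$ finishes the proof. If $r=1$, only $k=1$ is relevant, and $\zeta_+^1=0$ by Lemmas \ref{lem:basic}(i) and \ref{lem:K}(i).
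\end{proof}

Since the functions in \eqref{order} are nonnegative, it follows that in $L^1_{loc}$,
\begin{equation}\label{strong}
(u_n-K_{n,k}^\ep)_+\one_{\{\rho\leq k\}}\to0,\qquad(u_n-K_{n,k}^\ep)_-\one_{\{\rho\geq k\}}\to0.
\end{equation}

\begin{Lemma}[The microscopic profile]\label{lem:profile}
Let $\phi\in C^\infty(\T^{d+1})$. Every weak limit of $u_n\phi^\ep$ equals $\langle U_\rho^\theta\phi\rangle$ almost everywhere on $\{\rho\notin(0,r)\}$. If $\int_0^1\phi\,d\tau$ is constant, this holds almost everywhere on $Q_T$.
\end{Lemma}

\begin{proof}
Let $\ell$ be such a limit. By \eqref{order} and Lemma \ref{lem:K}(i), $|\ell-\langle U_k^\theta\phi\rangle|\leq\|\phi\|_\infty|\rho-k|$ for every positive $k\in[r,1]$. Also $|\ell|\leq\|\phi\|_\infty\rho$. This gives the first claim.

For the second, we may assume that $r>0$ and $\int_0^1\phi\,d\tau=0$. Then $\phi=\partial_\tau\xi$ for a smooth periodic $\xi\geq0$. By \eqref{Kato} and Lemma \ref{lem:basic}(i), for every $k\in(0,1]$,
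\begin{equation}\label{Kato2}
\partial_t(K_{n,k}^\ep-u_n)_+\leq L^\ep(\ep\Pi_{n,k}^\ep-w_n)_++o(1).
\end{equation}
Take $k<r$ and test with $\ep\xi^\ep\varphi$, where $0\leq\varphi\in C_c^\infty(Q_T)$. Since $|L^\ep(\ep\xi^\ep\varphi)|\leq C/\ep$, we get
\[
-\iint(K_{n,k}^\ep-u_n)_+\phi^\ep\varphi\leq C\ep+C\|\Pi_{n,k}\|_{L^1}\to0.
\]
The same holds for $-\phi$, so $(K_{n,k}^\ep-u_n)_+\phi^\ep\wto0$. This extends to $k=r$, because $K_{n,r}-K_{n,k}\geq0$ has mass $r-k$. By \eqref{strong}, $\ell=\langle U_r^\theta\phi\rangle$ on $\{\rho<r\}$. Both this and $\langle U_\rho^\theta\phi\rangle$ vanish there, since $U_k^\theta$ is independent of $\tau$ for $k\leq r$.
\end{proof}

The next lemma shows that densities in $(0,r)$ are never created.

\begin{Lemma}[No dilute region]\label{lem:dilute}
Let $0<r_0\leq1$. Suppose that $\rho\in C([0,T];L^1)$ and $p$ satisfy \eqref{E1} with $0\leq s\leq C\rho$, that $p(1-\rho)=0$, and that \eqref{E3} holds after averaging in $\alpha$. Suppose also that $F_\theta=0$ on $[0,r_0]$, that $F_\theta(\rho)\in L^1(0,T;BV)$, and that $\rho\wedge r_0$ is nondecreasing in $t$. If $\rho(\cdot,0)\notin(0,r_0)$ almost everywhere, then the same is true at all times.
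\end{Lemma}

\begin{proof}
Fix $t_0$ and let $D=\{\rho(\cdot,t_0)<r_0\}$. By monotonicity, $\rho(\cdot,0)=0$ on $D$, and $p$ and $F_\theta(\rho)$ vanish on $D\times(0,t_0)$. Let $x_0$ be a point of density one of $D$, let $B_R=B_R(x_0)$, and set
\[
N(R)=R^{-d-4}\int_0^{t_0}\!\!\int_{B_R}\ol{p^2}.
\]
Let $\varphi(x)$ be a standard cutoff between $B_R$ and $B_{2R}$. We test \eqref{E3}, for $H(p)=p$, with $\varphi^2$. Using $p\leq R^{-2}p^2+R^2$, we get
\[
\int_0^{t_0}\!\!\int\ol{|\nabla(p\varphi)|^2}\leq CR^{d+2}\big(N(2R)+1\big).
\]
By the Faber--Krahn inequality, $\int(p\varphi)^2\leq C|B_{2R}\setminus D|^{2/d}\int|\nabla(p\varphi)|^2$. Hence $N(R)\leq o(1)(N(2R)+1)$ as $R\to0$, and so $N(R)\to0$ along dyadic radii.

For $t\leq t_0$, \eqref{E1} gives
\[
\rho(t)-\rho(0)-\int_0^ts=-\nabla\cdot J+\nabla\cdot\int_0^t\ol{A^*\nabla p},\qquad J=\int_0^tF_\theta(\rho)\in BV.
\]
We test this with a mollifier supported in $B_R$, for dyadic $R\to0$. The last term is $O(N(R)^{1/2})$. We recall that
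\begin{equation}\label{locality}
\text{the absolutely continuous part of $Df$ vanishes a.e.\ on $\{f=0\}$, for $f\in BV_{loc}$}
\end{equation}
\cite[Proposition 3.73, Theorem 3.83]{AFP}. So the term containing $J$ also tends to zero for almost every $x_0\in D$. Thus $\rho(t)=\int_0^ts\leq C\int_0^t\rho$ almost everywhere on $D$. Gronwall's inequality gives $\rho(t_0)=0$ on $D$.
\end{proof}

\section{The limiting problem}\label{s:unique}
A \emph{generalized entropy solution} is defined as in Definition \ref{def}, except that $p$ may depend on $\alpha\in(0,1)$ and \eqref{E3} is required only after averaging in $\alpha$. The case $\kappa=0$ reduces to the case $\kappa=\infty$ with coefficients $\ol{A^*}$ and $\ol{G^*}$. So we assume $\kappa>0$ in the two proofs below.

\begin{Prop}[Comparison principle]\label{prop:comparison}
Let $(\rho_1,p_1)$ and $(\rho_2,p_2)$ be generalized entropy solutions. For $t\in[0,T]$,
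\[
\int(\rho_1-\rho_2)_+(t)+\lambda\int_0^t\!\!\int\ol{(p_1-p_2)_+}\leq e^{Ct}\int(\rho_1-\rho_2)_+(0),
\]
where $p_1$ is evaluated at $(\tau,\alpha)$ and $p_2$ at $(\tau,\alpha')$, and the overline averages over $\tau,\alpha,\alpha'$.
\end{Prop}

\begin{proof}
We evaluate the first solution at $(x,t)$ and the second at $(x',t')$, and integrate over $Q_T\times Q_T$. Let
\[
\phi=\omega(x-x',t-t')\beta(t),
\]
where $0\leq\beta\in C_c^\infty(0,T)$ and $\omega$ is a mollifier of small support. The Hessians of $\phi$ in $x$ and in $x'$ agree, and we denote them by $D^2\phi$. Let $I_i=\one_{\{\rho_i=1\}}$. These functions are integrable, and $p_i=I_ip_i$.

\emph{Step 1: the densities.} Add \eqref{E1} to \eqref{E2} at levels decreasing to $k\in[0,1)$. This gives
\[
\partial_t(\rho_1-k)_++\nabla\cdot\big(F_\theta(\rho_1)-F_\theta(\rho_1\wedge k)\big)\leq\nabla\cdot\ol{A^*\nabla p_1}+s_1\one_{\{\rho_1>k\}}.
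\]
We use this with $k=\rho_2$ where $\rho_2<1$; where $\rho_2=1$, the lefthand side vanishes. For the second solution we use \eqref{E2} with $k=\rho_1$ where $\rho_1<1$, and \eqref{E1} where $\rho_1=1$. We test with $\phi$ and add. The terms containing $F_\theta$ cancel, since $(\nabla_x+\nabla_{x'})\phi=0$. The pressure terms are
\[
\int\big((1-I_2)\ol{p_1A^*}-I_1\ol{p_2A^*}\big):D^2\phi=-\int I_1I_2\,\ol{(p_1+p_2)A^*}:D^2\phi=:\mathcal J,
\]
because $\int D^2\phi\,dx'=0$. We obtain
\begin{equation}\label{doubling}
-\int(\rho_1-\rho_2)_+\omega\beta'\leq\mathcal J+\int\big(\one_{\{\rho_1>\rho_2\}}(s_1-s_2)-I_1I_2s_2\big)\phi.
\end{equation}

\emph{Step 2: the pressures.} We claim that
\begin{equation}\label{claim}
\mathcal J\leq\int I_1I_2\,\ol{G^*(p_1\vee p_2)}\,\phi.
\end{equation}
Let $\eta$ be the convolution of $z\mapsto z_+$ with an even mollifier of width $\delta$, so that $\eta(z)-\eta(-z)=z$. For $\gamma>0$ set
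\[
\ell(p)=\log(p+\gamma),\qquad h(p,q)=\frac p{p+\gamma}\,\eta'\big(\ell(p)-\ell(q)\big),\qquad\hat h(p,q)=\int_0^ph(\xi,q)\,d\xi.
\]
The function $H=h(\cdot,q)$ is admissible in \eqref{E3w}, and $\tilde H(p)=\eta(\ell(p)-\ell(q))$ up to an additive constant.

For the moment evaluate $p_2$ at a second fast time $\tau'$, and let $\varpi$ be a mollifier on $\T$. We apply \eqref{E3w} to $p_1$ with $H=h(\cdot,p_2)$ and test function $I_2\phi\,\varpi(\tau-\tau')$. We apply it to $p_2$ with $H=h(\cdot,p_1)$ and test function $I_1\phi\,\varpi(\tau-\tau')$. Then we integrate over the remaining variables and add. All integrands vanish unless $I_1I_2=1$. The terms containing $\kappa^{-1}$ add up to
\[
\kappa^{-1}\int I_1I_2\,\phi\int\big(\ell(p_1)-\ell(p_2)\big)\varpi'(\tau-\tau')\,d\tau\,d\tau'\,d\alpha\,d\alpha'=0,
\]
since $p_1$ does not depend on $\tau'$ and $p_2$ does not depend on $\tau$. In the other terms we may let $\varpi$ tend to a Dirac mass, which sets $\tau'=\tau$.

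We now bound the dissipation terms from below. Let
\[
\vartheta(p,q)=\frac{\sqrt{pq}\;\eta''(\ell(p)-\ell(q))}{(p+\gamma)(q+\gamma)},\qquad\Theta(p,q)=\int_0^p\!\!\int_0^q\vartheta.
\]
Since $\partial_ph(p,q)\geq p(p+\gamma)^{-2}\eta''(\ell(p)-\ell(q))$ and $\eta''$ is even, their sum is at least
\[
2\int\ol{\vartheta(p_1,p_2)A^*\nabla p_1\cdot\nabla p_2}\,\phi=-2\int\ol{\Theta(p_1,p_2)A^*}:D^2\phi.
\]
Here we used that $\nabla p_i=0$ almost everywhere on $\{I_i=0\}$, and integrated by parts in $x$ and then in $x'$. Therefore
\begin{multline*}
-\int I_1I_2\,\ol{\big(2\Theta(p_1,p_2)+\hat h(p_1,p_2)+\hat h(p_2,p_1)\big)A^*}:D^2\phi\\
\leq\int I_1I_2\,\ol{h(p_1,p_2)G^*(p_1)+h(p_2,p_1)G^*(p_2)}\,\phi.
\end{multline*}
Let $\delta\to0$ and then $\gamma\to0$. Then $\Theta(p,q)\to p\wedge q$ and $\hat h(p,q)\to(p-q)_+$ boundedly, so the lefthand side tends to $\mathcal J$. Since $G^*\geq0$ on $[0,p_M]$, the limit of the righthand side is at most that of \eqref{claim}. This proves the claim.

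\emph{Step 3: conclusion.} Where $\rho_1>\rho_2$, we have $p_2=0$ and $s_1-s_2\leq C(\rho_1-\rho_2)-\lambda\ol{p_1}$. Where $I_1I_2=1$, we have $\ol{G^*(p_1\vee p_2)}-s_2\leq-\lambda\ol{(p_1-p_2)_+}$. Elsewhere $p_1=0$. So \eqref{doubling} and \eqref{claim} give
\[
-\int(\rho_1-\rho_2)_+\omega\beta'\leq\int\big(C(\rho_1-\rho_2)_+-\lambda\ol{(p_1-p_2)_+}\big)\omega\beta.
\]
We let $\omega$ tend to a Dirac mass and apply Gronwall's inequality.
\end{proof}

\begin{Prop}[Complementarity relation]\label{prop:compl}
For an entropy solution, \eqref{E3} is an equality when $H(p)=p$.
\end{Prop}

\begin{proof}
Let $\mu=p(\nabla\cdot(A^*\nabla p)+G^*(p))-\kappa^{-1}\partial_\tau p\geq0$. For bounded $f(x,t)$ with $\nabla f\in L^2$, the pairing
\[
\mu(f)=\iint\ol{pG^*(p)f-A^*\nabla p\cdot\nabla(pf)}
\]
is linear and monotone in $f$. We must show that $\mu(1)=0$.

Let $q=(\ol{p^2})^{1/2}\in L^2(0,T;H^1)$. By \eqref{E1}, $\partial_t\rho\in L^2(0,T;H^{-1})$. On $\{q>0\}$ the density takes its maximal value $1$. Forward and backward difference quotients, a device used in \cite{MRS}, therefore show that the pairing of $\partial_t\rho$ with $q$ vanishes. Also $\iint F_\theta(\rho)\cdot\nabla q=\iint\mathbf c\cdot\nabla q=0$. Hence
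\begin{equation}\label{qtest}
\iint\ol{G^*(p)q-A^*\nabla p\cdot\nabla q}=0.
\end{equation}
Let $\mu^h$ and $p^h$ be mollifications in $\tau$, and let $0<\gamma<1$. We test $\mu^h$ with $q/(p^h+\gamma)\geq q/(p_M+1)$. The term containing $\partial_\tau p^h$ integrates to zero. Letting $h\to0$ and discarding a nonpositive term, we find
\[
\frac{\mu(q)}{p_M+1}\leq\iint\ol{\frac p{p+\gamma}\big(G^*(p)q-A^*\nabla p\cdot\nabla q\big)}.
\]
Letting $\gamma\to0$ and using \eqref{qtest} gives $\mu(q)=0$. Since $0\leq q/(q+\delta)\leq q/\delta$, it follows that
\[
\mu(1)=\mu\Big(\frac\delta{q+\delta}\Big)\leq C\iint\Big(\frac{\delta q}{q+\delta}+\frac{\delta q}{(q+\delta)^2}\,\ol{|\nabla p|^2}\Big)
\]
for every $\delta>0$. The righthand side tends to zero with $\delta$, by dominated convergence.
\end{proof}

\section{Proof of the main results}\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
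Starting from any subsequence, construct $\rho$, $p$ and $s$ as in Section \ref{s:limit}. We test \eqref{PMEw} with $\varphi_\ep$, for $\varphi\in C_c^\infty(Q_T)$. We pass to the limit using \eqref{test}, \eqref{young}, and Lemma \ref{lem:profile} with $\phi=\partial_\tau\chi_i$. This gives \eqref{E1}, with $s$ as in Proposition \ref{prop:pressure}.

It follows that $\int\rho\,dx$ is continuous in time. Together with Proposition \ref{prop:order}, this gives $\rho\in C([0,T];L^1)$. By \eqref{sub} and the spatial $BV$ bound, $\partial_t\rho$ is a locally finite measure. So $\rho\in BV_{loc}(Q_T)$.

Let $\mathcal E_k$ be the lefthand side of \eqref{E2}. We first show that $\mathcal E_k\leq0$ for $0<k\leq1$. For $r\leq k<1$, test \eqref{Kato2} with $\varphi_\ep\geq0$. The term containing $L^\ep$ tends to zero by \eqref{test} and Lemma \ref{lem:K}(ii). By \eqref{order}, \eqref{strong} and Lemma \ref{lem:profile},
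\[
(K_{n,k}^\ep-u_n)_+\wto(k-\rho)_+,\qquad(K_{n,k}^\ep-u_n)_+(\partial_\tau\chi)^\ep\wto F_\theta(k)-F_\theta(\rho\wedge k).
\]
Thus $\mathcal E_k\leq0$. For $k=1$ the inequality follows from \eqref{E1} and \eqref{sub}. If $r>0$, the case $k=r$ says that $\rho\wedge r$ is nondecreasing in time. This gives the inequality for $k<r$, since $F_\theta=0$ on $[0,r]$.

In particular, the singular part of the measure $\mathcal E_k$ is nonpositive. Let $k<1$. By \eqref{locality}, the absolutely continuous part of $\mathcal E_k$ vanishes on $\{\rho\geq k\}$. On $\{\rho<k\}$ it agrees with that of $-\partial_t\rho-\nabla\cdot F_\theta(\rho)$, which is at most $-s$ there by \eqref{E1} and \eqref{sub}. This proves \eqref{E2}.

Next we check that $s_0=S_\theta(\rho)$. Under Assumption \ref{A:profile}(ii), this is Lemma \ref{lem:profile} with $\phi=G(\cdot,0)$. Under Assumption \ref{A:profile}(i), we have $\rho\notin(0,r)$ almost everywhere, trivially if $r=0$ and by Lemma \ref{lem:dilute} otherwise. Then Lemma \ref{lem:profile} applies again.

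So $(\rho,p)$ is a generalized entropy solution. Proposition \ref{prop:comparison}, applied to two copies of it, shows that $p$ does not depend on $\alpha$. The same proposition gives uniqueness, so the whole sequence converges. The stated modes of convergence come from Proposition \ref{prop:order}, \eqref{young} and Lemma \ref{lem:basic}(i). The complementarity relation is Proposition \ref{prop:compl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The entropy solution for $\kappa=0$ is an entropy solution for every $\kappa$. The first claim follows by uniqueness.

Suppose $F\equiv0$. Then $F_\theta\equiv0$ for all $\theta$, and $\partial_t\rho\geq0$ by \eqref{sub}. Lemma \ref{lem:dilute} with $r_0=1$ shows that patches remain patches. Since $S_\theta(0)$ and $S_\theta(1)$ do not depend on $\theta$, neither does the solution.

Suppose $F\not\equiv0$, and let $\theta>0$. Since $F_\theta$ vanishes near $0$ but not on all of $[0,1]$, there is $k\in(0,1)$ with $F_\theta(k)\neq\mathbf ck$. After a linear change of variables in \eqref{limit}, we may assume $A^*=I$. Let $\rho$ be the indicator of the ball $B_{R(t)}(\mathbf ct)$. Let $p$ solve $-\Delta p=G^*(p)$ in this ball with zero boundary values, and let $R'$ be the boundary value of $|\nabla p|$. Then $0\leq R'\leq G^*(0)R/d$, and $(\rho,p)$ is the entropy solution for the flux $F_0$. By Remark \ref{rem:velocity}, it can satisfy \eqref{E2} for $F_\theta$ only if $R'\geq|F_\theta(k)/k-\mathbf c|$. This fails if $R(0)$ is small.

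(ii) All coefficients are functions of $y_1-\tau$, so $A^*$ and $G^*$ do not depend on $\tau$. Let $b_H=\langle1/b\rangle^{-1}$, which is less than $1$. Then $1+\partial_{y_1}\chi_1=b_H/b$ and $\partial_\tau\chi_1=-\partial_{y_1}\chi_1$, while $\chi_i=0$ for $i>1$. Thus $\mathbf c=(1-b_H)e_1\neq0$.

Let $[0,j_0]$, with $0<j_0<1$, be the largest initial interval on which $F$ vanishes. For $F_\theta$ this interval is $[0,\theta j_0]$. So if $\theta\neq\theta'$, there is $k\in(0,1)$ with $F_\theta(k)\neq F_{\theta'}(k)$. Take $\rho^0=k\one_{B_1}$. Here $S_\theta(\rho)=\rho$ for all $\theta$. If the two limits agreed, then $F_\theta(\rho)-F_{\theta'}(\rho)$ would be divergence free at all times. This is false at $t=0$.

(iii) Suppose two values of $\kappa$ give the same $p$. The complementarity relations give $\partial_\tau p=0$ and $p(\Delta p+h(\tau)(1-p))=0$ for all $\tau$. Hence $p(1-p)=0$, and so $p=0$, because $p(\cdot,t)\in H^1(\R^d)$. Since $F\equiv0$ here, \eqref{E1} gives $\rho=e^{\ol ht}\rho^0$. This contradicts $\rho\leq1$.
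\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We use the following facts, which hold almost surely by the ergodic theorem and classical stochastic homogenization \cite[Chapters 5 and 7]{JKO}.
\begin{itemize}
\item There are correctors $\chi_i\in H^1_{loc}$ with $L(y_i+\chi_i)=0$ and $\ep\chi^\ep\to0$ in $L^2_{loc}$. This convergence is locally uniform by the De Giorgi--Nash estimate.
\item Weakly in $L^1_{loc}$, we have $\mathcal A^\ep\wto A^*$, $b^\ep\wto1$, and $b^\ep G^\ep(p)\wto G^*(p)$ for every $p\geq0$.
\item The lower bound \eqref{gamma} holds.
\end{itemize}
Now $\psi=0$ and $\partial_\tau\chi=0$. For energy solutions with time-independent measurable coefficients, \eqref{energy} and \eqref{renorm} hold by the chain rule of Alt and Luckhaus \cite[Lemma 1.5]{AL}. Testing with $(w_n-w_M)_+$, where $w_M$ is the value of $w$ at pressure $p_M$, gives $p_n\leq p_M$. So Lemma \ref{lem:basic}(i),(ii) hold.

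We construct $p(x,t,\alpha)$ as before, omitting the variable $\tau$. The identities \eqref{test} hold weakly. The weak limits above give \eqref{young} for the integrands used in Proposition \ref{prop:pressure}. That proposition therefore holds, with \eqref{E3} in its form for $\kappa=0$.

Testing \eqref{PMEw} with $\varphi_\ep$ gives \eqref{E1} with zero flux. By \eqref{sub}, $\rho$ is nondecreasing in time. Its mass is continuous, so $\rho\in C([0,T];L^1)$. Lemma \ref{lem:dilute} with $r_0=1$ gives $\rho\in\{0,1\}$. Hence $s=\rho\,\ol{G^*(p)}$, and \eqref{E2} reduces to $\partial_t\rho\geq0$.

Proposition \ref{prop:comparison} now shows that the limit is unique and independent of $\alpha$. So $p_n\to p$ in $L^1_{loc}$. Finally, $u_n/b^\ep\to\rho$ in $L^1_{loc}$, because $0\leq u_n\leq(1+o(1))b^\ep$ and $\rho\in\{0,1\}$.
\end{proof}

\end{document}
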